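\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hd}{\mathcal H^d}
\newcommand{\cN}{\mathfrak N}
\newcommand{\cE}{\mathcal E}
\newcommand{\dG}{\delta_\Gamma}
\newcommand{\e}{\mathbf e}
\newcommand{\oA}{\overline A}

\begin{document}

\title[A short proof of the small $A_\infty$ estimate]
{A short proof of the small $A_\infty$ estimate for Dahlberg-Kenig-Pipher operators on chord-arc surfaces with small constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

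\begin{abstract}
Let $\Omega$ be bounded by a chord-arc surface with small constant, and let the coefficients of $L=-\divg(A\nabla)$ satisfy the weak Dahlberg-Kenig-Pipher condition with small norm. David, Li and Mayboroda proved that the elliptic measure with pole at infinity is then $A_\infty$ with a small constant. We give a direct proof, which also yields a power rate. It rests on one integration by parts identity for bounded solutions, in a sawtooth region of $\Omega$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Since the work of Kenig and Pipher \cite{KP}, a Carleson condition on the oscillation of the coefficients has been known to give the $A_\infty$ property of elliptic measure. When the Carleson norm is small and the boundary is nearly flat, one expects elliptic measure to be nearly a multiple of surface measure on every ball. For the Laplacian, results of this type go back to Kenig and Toro \cite{KT1}. For weak Dahlberg-Kenig-Pipher (DKP) operators and chord-arc surfaces with small constant, this is the main theorem of David, Li and Mayboroda \cite{DLM2}. Our purpose is to give a short proof of that theorem.

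The known proof has several layers. In the half-space, Carleson estimates for the Green function \cite{DLM1} were turned by Bortz, Toro and Zhao \cite{BTZ} into a Carleson condition on the elliptic measure. A vanishing version \cite{Ko} of the Fefferman-Kenig-Pipher characterization of weights \cite{FKP} then gives a $VMO$ result. The small constant case is obtained either by gluing a sequence of counterexamples \cite{DLM2}, or from the quantitative theorem on weights of Bortz, Egert and Saari \cite{BES}. Finally, \cite{DLM2} passes to Lipschitz graphs by a change of variables, and to chord-arc surfaces by extending the coefficients to a larger Lipschitz domain and comparing several elliptic measures.

We use none of these steps, and we never change the domain or the operator. The idea is as follows. If $D$ is the Green function with pole at infinity, the field $V=A^\top\nabla D$ is divergence free, and its flux through the boundary is the elliptic measure. We write down an explicit function $D$ and an explicit divergence free field $V$ whose flux is essentially the \emph{surface} measure, and for which $A^\top\nabla D-V$ is small in $L^2(dX/D)$. In Green's formula for a solution $h$, this error is paired with $\nabla h$. The same formula, applied to $h^2$, bounds $\nabla h$ in the dual space $L^2(D\,dX)$ by $C\|h\|_\infty$. Since only the sup norm of the boundary data appears, we get an estimate in total variation, which is exactly the small $A_\infty$ condition.

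The individual devices have a history. Dividing by the normal coefficient and removing the tangential ones with an antisymmetric matrix is the trick of \cite{KP}, where the Dahlberg-Kenig-Stein smoothing of a graph is also used; Feneuil \cite{F} recast that trick as a change of variables. Our pair $(D,V)$ is a version of these constructions. Mollified coefficients and integration by parts under a small Carleson condition appear in \cite{DPP}, sawtooth cut-off functions in \cite{DFM1}, and bounded solutions as a test for $A_\infty$ in \cite{KKPT}. Selecting a good set with a maximal function is in the spirit of Semmes \cite{Se}, and our last test function is a smooth form of the one in Carleman's formula (see \cite{Le}). What we add is the observation that these computations compare the two measures directly, and with a small error.

We now give the definitions, which are those of \cite{DLM2}. For a closed set $\Gamma\subset\R^{d+1}$, write $\sigma=\Hd|_\Gamma$, $\dG(X)=\dist(X,\Gamma)$, and $\Delta(x,r)=\Gamma\cap B(x,r)$ for the surface ball with center $x\in\Gamma$.

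\begin{defi}[Chord-arc surfaces with small constant]\label{dcassc}
A closed unbounded set $\Gamma$ belongs to $CASSC(\eps)$ if, for all $x\in\Gamma$ and $r>0$, there is a graph $G$ of an $\eps$-Lipschitz function over some hyperplane such that $G$ meets $B(x,r/2)$ and
\begin{equation}\label{cassc}
\Hd\big((\Gamma\triangle G)\cap B(x,r)\big)\le\eps r^d .
\end{equation}
\end{defi}

For small $\eps$, the complement of $\Gamma$ has two components, and both are NTA domains (see Section \ref{Sgeo}). Let $\Omega$ be one of them. A real, possibly nonsymmetric matrix is \emph{$\mu_0$-elliptic} if its operator norm is at most $\mu_0$ and $A\xi\cdot\xi\ge\mu_0^{-1}|\xi|^2$ for all $\xi$. We consider $L=-\divg(A\nabla)$, where $A$ is measurable on $\Omega$ and takes $\mu_0$-elliptic values.

\begin{defi}[Weak DKP norm]
For $x\in\Gamma$ and $r>0$, let $W(x,r)$ be the set of $X\in\Omega\cap B(x,r)$ such that $\dG(X)\ge r/2$, and put
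\[
\alpha(x,r)^2=\inf_{A_1}\fint_{W(x,r)}|A-A_1|^2,\qquad
\cN(A)=\sup_{x,r}\ \frac1{r^d}\int_0^r\!\!\int_{\Delta(x,r)}\alpha(z,\rho)^2\,\frac{d\sigma(z)\,d\rho}{\rho}.
\]
The infimum runs over constant $\mu_0$-elliptic matrices.
\end{defi}

\begin{defi}[Small $A_\infty$ constant]
We write $\omega\in A_\infty(\sigma,\delta)$ if
\[
\Big|\frac{\omega(E)}{\omega(\Delta)}-\frac{\sigma(E)}{\sigma(\Delta)}\Big|<\delta
\]
for all surface balls $\Delta$ and all Borel sets $E\subset\Delta$.
\end{defi}

Denote by $\omega^X$ the elliptic measure of $L$ with pole $X\in\Omega\cup\{\infty\}$.

\begin{thm}\label{t1}
There are positive constants $\eps_0$, $\beta$ and $C$, depending only on $d$ and $\mu_0$, with the following property. If $0<\eps\le\eps_0$, $\Gamma\in CASSC(\eps)$ and $\cN(A)\le\eps$, then $\omega^\infty\in A_\infty(\sigma,C\eps^\beta)$.
\end{thm}

In particular, any prescribed $\delta>0$ is reached with some $\eps=\eps(\delta,d,\mu_0)$, as asserted in \cite{DLM2}. We have not tried to optimize $\beta$. Here is the version with a finite pole.

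\begin{thm}\label{t2}
Under the same assumptions, for $X\in\Omega$, $\Delta=\Delta(x,r)$ and every Borel set $E\subset\Delta$,
\[
\Big|\frac{\omega^X(E)}{\omega^X(\Delta)}-\frac{\sigma(E)}{\sigma(\Delta)}\Big|
\le C\eps^\beta+C\Big(\frac r{|X-x|}\Big)^\gamma ,
\]
where $C$ and $\gamma>0$ depend only on $d$ and $\mu_0$.
\end{thm}

Since $|X-x|\ge\dG(X)$, this contains the local theorem of \cite{DLM2}.

Section \ref{Sgreen} recalls the classical elliptic theory that we need, and reduces Theorem \ref{t2} to Theorem \ref{t1}. We build the sawtooth region in Section \ref{Sgeo} and the pair $(D,V)$ in Section \ref{Spair}. Section \ref{Sid} contains the integration by parts, and Theorem \ref{t1} follows in Section \ref{Send}. Section \ref{Sbmo} translates the result into a $BMO$ bound. Throughout, $C$ and the constants in $O(\cdot)$ depend only on $d$ and $\mu_0$, and $\eps$ is small in terms of these two parameters.

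\section{Green functions and change of pole}\label{Sgreen}

We use three standard facts. They hold for every $\mu_0$-elliptic operator in an NTA domain with unbounded Ahlfors regular boundary. See \cite{CFMS,JK,K}, then \cite{DFM2} for nonsymmetric operators in unbounded domains, and \cite[Section 3]{KT2} for the construction of the pole at infinity. Put $L^\top=-\divg(A^\top\nabla)$.

\smallskip
\emph{The Dirichlet problem.} For $X\in\Omega$, $\omega^X$ is a probability measure that charges every surface ball. If $f\in C_c^\infty(\R^{d+1})$, then
\begin{equation}\label{defh}
h(X)=\int_\Gamma f\,d\omega^X
\end{equation}
solves $Lh=0$ in $\Omega$, extends continuously to $\Gamma$ with values $f$, and lies in $W^{1,2}(\Omega\cap B)$ for every ball $B$.

\smallskip
\emph{The Riesz formula.} For $X\in\Omega\cup\{\infty\}$, the Green function $U^X$ is a positive solution of $L^\top U^X=0$ in $\Omega\setminus\{X\}$. It vanishes continuously on $\Gamma$, has finite energy on bounded sets away from $X$, and satisfies
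\begin{equation}\label{riesz}
\int_\Gamma f\,d\omega^X=-\int_\Omega A^\top\nabla U^X\cdot\nabla f
\qquad\text{for } f\in C_c^\infty(\R^{d+1}\setminus\{X\}).
\end{equation}
The function $U^\infty$ is unique up to a constant factor, and \eqref{riesz} defines $\omega^\infty$.

\smallskip
\emph{The comparison principle.} There is $M\ge2$, depending only on $d$, $\mu_0$ and the geometric constants, with the following property. If $u\ge0$ and $v>0$ are solutions for $L^\top$ in $\Omega\cap B(x,Mr)$ that vanish continuously on $\Delta(x,Mr)$, then $\sup u/v\le M\inf u/v$ on $\Omega\cap B(x,r)$.

\smallskip
The next lemma is a well-known consequence, and we include the proof.

\begin{lem}\label{lpole}
There is $\gamma\in(0,1]$, depending only on $M$, such that for $\Delta=\Delta(x,r)$, $K\ge M$, $X\in\Omega\setminus B(x,Kr)$ and every Borel set $E\subset\Delta$,
\[
\Big|\frac{\omega^X(E)}{\omega^X(\Delta)}-\frac{\omega^\infty(E)}{\omega^\infty(\Delta)}\Big|
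\le CK^{-\gamma}\,\frac{\omega^\infty(E)}{\omega^\infty(\Delta)} .
\]
\end{lem}

\begin{proof}
Let $m(\rho)$ and $m'(\rho)$ be the infimum and supremum of $U^X/U^\infty$ on $\Omega\cap B(x,\rho)$. For $\rho\le Kr/M$ we have $0<m(\rho)\le m'(\rho)\le Mm(\rho)$. Comparing $U^X-m(\rho)U^\infty$ with $U^\infty$ shows that $m'-m$ is multiplied by at most $1-1/M$ when $\rho$ is divided by $M$. Hence, with $c=m(r)$,
\[
cU^\infty\le U^X\le(1+CK^{-\gamma})\,cU^\infty\quad\text{in }\Omega\cap B(x,r).
\]
It suffices to show the same inequalities for the measures on $\Delta$. Let $u\ge0$ be the difference of the two sides of either inequality, and let $0\le f\in C_c^\infty(B(x,r))$. Test $L^\top u=0$ against $f\xi$, where $\xi=\min\{1,(u/\kappa-1)_+\}$. The term with $\nabla\xi$ is nonnegative, so $\int\xi A^\top\nabla u\cdot\nabla f\le0$. Now let $\kappa\to0$ and use \eqref{riesz}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2} given Theorem \ref{t1}]
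Set $K=|X-x|/r$. If $K<M$ the estimate is trivial. Otherwise, add the estimates of Theorem \ref{t1} and Lemma \ref{lpole}.
\end{proof}

\section{Chord-arc surfaces with small constant and a sawtooth region}\label{Sgeo}

The graph $G$ of Definition \ref{dcassc} meets $B(x,r/2)$, so $\Hd(G\cap B(x,r))$ is comparable to $r^d$. By \eqref{cassc}, there is $c_1=c_1(d)>0$ such that
\begin{equation}\label{AR}
c_1r^d\le\sigma(\Delta(x,r))\le c_1^{-1}r^d\qquad\text{for } x\in\Gamma,\ r>0.
\end{equation}

Our hypotheses and conclusions are invariant under isometries and dilations. From now on we assume that $0\in\Gamma$, and we let $G$ be the graph associated with $B(0,10)$. Write $X=(x,t)\in\R^d\times\R$, and choose the axes so that $G=\{t=g(x)\}$ with $\|\nabla g\|_\infty\le\eps$. The height above $G$ is
\[
s=s(x,t)=t-g(x).
\]

Let $\nu$ be the restriction of $\Hd$ to $(\Gamma\triangle G)\cap B(0,10)$. Fix $c_0=c_0(d)>0$ smaller than both $4^{-d}c_1$ and the volume of the unit ball of $\R^d$, and define
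\[
F=\big\{x\in\R^d:\ \nu(\{(y,t):|y-x|<r\})\le c_0r^d\ \text{ for all } r>0\big\}.
\]
This set is closed. Put $\varrho=\varrho(x)=\dist(x,F)$. The total mass of $\nu$ is at most $C\eps$, so the weak type estimate for the maximal function of its projection on $\R^d$ gives
\begin{equation}\label{Fbig}
|\R^d\setminus F|\le C\eps,\qquad\text{and hence}\qquad \varrho\le C\eps^{1/d}.
\end{equation}

\begin{lem}\label{lgeo}
For $|x|\le5$ we have $|g(x)|\le C\eps^{1/d}$, and $(x,g(x))\in\Gamma$ if in addition $x\in F$. Moreover,
\begin{equation}\label{dist}
\tfrac12(|s|-\varrho)\le\dG\le|s|+2\varrho\qquad\text{in } B(0,4).
\end{equation}
\end{lem}

\begin{proof}
We claim that $|s|\le\varrho$ on $\Gamma\cap B(0,9)$. If this fails at $Z=(z,t)$, pick $r$ with $\varrho(z)<r<\min\{1,|s(Z)|\}$. The ball $B(Z,r/2)$ misses $G$, so its $\nu$-measure is at least $c_1(r/2)^d$. But its projection lies within $2r$ of a point of $F$, so this measure is at most $c_0(2r)^d$. This contradiction proves the claim.

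The function $|s|-\varrho$ is $2$-Lipschitz, and the points of $\Gamma$ closest to a point of $B(0,4)$ lie in $B(0,8)$. So the claim gives the lower bound in \eqref{dist}. At $Z=0$ it gives $|g(0)|\le C\eps^{1/d}$, and the bound on $g$ follows.

If $|x|\le5$ and $(x,g(x))\notin\Gamma$, then $\nu=\Hd|_G$ near that point, and therefore $x\notin F$. Finally, the upper bound in \eqref{dist} is obtained by joining $(x,t)$ to $(x,g(x))$ and then to $(y,g(y))\in\Gamma$, where $y\in F$ is closest to $x$.
\end{proof}

By this lemma, in $B(0,4)$ each of the sets $\Gamma$ and $\{t=0\}$ lies within $C\eps^{1/d}$ of the other. The same holds, after rescaling, in every ball centered on $\Gamma$; that is, $\Gamma$ is Reifenberg flat with constant $C\eps^{1/d}$. We recall that a closed set that is Reifenberg flat of dimension $d$ at all points and scales, with a small enough constant, divides $\R^{d+1}$ into two NTA domains whose constants depend only on $d$ (see \cite{R,DT} and \cite[Theorem 3.1]{KT1}). Thus Section \ref{Sgreen} applies to $\Omega$.

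Let $Q=\{|x|<2,\ |t|<2\}\subset B(0,3)$. The two sets $Q\cap\{\pm s>2\varrho\}$ are connected, because their points are joined vertically, inside the set, to the discs $Q\cap\{t=\pm1\}$. By \eqref{dist} they miss $\Gamma$, and $\dG\le C\eps^{1/d}$ on the rest of $Q$. Since $\Omega$ has a corkscrew point in $B(0,1)$, it contains one of the two sets. Changing $t$ into $-t$ if needed, we obtain
\begin{equation}\label{saw}
S:=Q\cap\{s>2\varrho\}\subset\Omega,\qquad\text{with } s/4\le\dG\le2s\ \text{ and }\ s<3\ \text{ on } S.
\end{equation}

On the sawtooth region $S$ we use the cut-off function
\[
\psi=\min\{1,(2-6\varrho/s)_+\}.
\]
It equals $1$ where $s\ge6\varrho$ and $0$ where $s\le3\varrho$, and $s|\nabla\psi|\le C$. Its gradient vanishes a.e.\ unless $x\notin F$ and $3\varrho\le s\le6\varrho$. Integrating first in $t$ and using \eqref{Fbig}, we get
\begin{equation}\label{psi}
\int_S\big(|\nabla\psi|+s|\nabla\psi|^2\big)\le C|\R^d\setminus F|\le C\eps .
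\end{equation}

\section{An approximate Green function and its flux}\label{Spair}

We first smooth the coefficients and the graph.

\begin{lem}\label{lA}
There is a locally Lipschitz, $\mu_0$-elliptic matrix function $\oA$ on $S$ such that
\[
s|\nabla\oA|\le C\eps^{1/2}\qquad\text{and}\qquad
\int_S\big(|A-\oA|+s|\nabla\oA|\big)^2\,\frac{dX}{s}\le C\eps .
\]
\end{lem}

\begin{proof}
For $X\in\Omega$, let $B_X=B(X,\dG(X)/10)$, and let $\oA(X)$ be the average of $A$ against a fixed smooth probability density on the unit ball, rescaled to $B_X$. Since $\dG$ is Lipschitz, every constant matrix $A_1$ satisfies
\[
|\oA(X)-A_1|+\dG(X)|\nabla\oA(X)|\le C\fint_{B_X}|A-A_1| .
\]
Let $W'(z,r)=\{X\in\Omega: B_X\subset W(z,r)\}$, and take for $A_1$ a minimizer in $\alpha(z,r)$. On $W'(z,r)$ we have $r/2\le\dG\le r$, so the right-hand side is at most $C\alpha(z,r)$. Therefore
\begin{equation}\label{Wprime}
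\dG|\nabla\oA|\le C\alpha(z,r)\ \text{ on } W'(z,r),\quad\
\int_{W'(z,r)}\big(|A-\oA|+\dG|\nabla\oA|\big)^2\le Cr^{d+1}\alpha(z,r)^2 .
\end{equation}

Let $\hat X\in\Gamma$ be closest to $X$. Then $X\in W'(z,r)$ for all $(z,r)$ in
\[
P_X=\Delta\big(\hat X,\tfrac1{10}\dG(X)\big)\times\big(\tfrac65\dG(X),\tfrac95\dG(X)\big),
\]
and the $d\sigma\,dr/r$-measure of $P_X$ is at least $C^{-1}\dG(X)^d$, by \eqref{AR}. Averaging the square of the first inequality in \eqref{Wprime} over $P_X$ gives $\dG^2|\nabla\oA|^2\le C\cN(A)$. For $X\in S$ we have $P_X\subset\Delta(0,7)\times(0,7)$. Multiply the second inequality by $r^{-d-1}$ and integrate it over this set against $d\sigma\,dr/r$. By Fubini's theorem,
\[
\int_S\big(|A-\oA|+\dG|\nabla\oA|\big)^2\,\frac{dX}{\dG}\le C\cN(A).
\]
Finally, $\dG$ and $s$ are comparable on $S$.
\end{proof}

Let $\eta$ be a smooth even probability density supported in the unit ball of $\R^d$, and $\eta_r=r^{-d}\eta(\cdot/r)$. With $s=s(x,t)$, define on $S$
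\[
\tau(x,t)=t-(\eta_s*g)(x),\qquad N(x,t)=\big(-(\eta_s*\nabla g)(x),\,1\big).
\]
Denote by $\e=(0,1)$ the vertical unit vector. Clearly
\begin{equation}\label{tauN}
|\tau-s|\le\eps s\qquad\text{and}\qquad|N-\e|\le\eps .
\end{equation}

\begin{lem}\label{lg}
We have $|\nabla\tau-N|+s|\nabla N|\le C\eps$ on $S$, and
\[
\int_S\big(|\nabla\tau-N|+s|\nabla N|\big)^2\,\frac{dX}s\le C\eps^2 .
\]
\end{lem}

\begin{proof}
By the chain rule, $\nabla\tau-N=-\partial_r(\eta_r*g)|_{r=s}\nabla s$. The quantities $\partial_r(\eta_r*g)$ and $r\nabla_{x,r}(\eta_r*\nabla g)$ are sums of terms $\pm\theta_r*\partial_jg$, where $\theta$ is one of the functions $x_i\eta$, $\partial_i\eta$, $\divg(x\eta)$. This gives the pointwise bound. Each $\theta$ has integral zero, so Plancherel's theorem yields
\[
\int_0^3\!\!\int_{|x|<2}|\theta_r*\partial_jg|^2\,\frac{dx\,dr}r\le C\int_{|x|<5}|\nabla g|^2\le C\eps^2 .
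\]
The map $(x,t)\mapsto(x,s)$ preserves Lebesgue measure, and the lemma follows.
\end{proof}

We can now define the pair $(D,V)$. On $S$, set
\begin{equation}\label{DV}
\begin{gathered}
a=\oA N\cdot N,\qquad v=\frac{\oA^\top N}{a},\qquad w=\tau\,(v_1,\dots,v_d),\\
D=\frac\tau a,\qquad V=\big(\partial_tw,\ 1-\divg_xw\big).
\end{gathered}
\end{equation}
The field $V$ is divergence free by construction. We also freeze the coefficients at the point $\e\in S$, by setting
\[
A_0=\oA(\e),\qquad a_0=A_0\e\cdot\e .
\]

\begin{lem}\label{lpair}
The functions $D$ and $w$ are locally Lipschitz on $S$, with
\[
C^{-1}s\le D\le Cs,\qquad |w|\le Cs,\qquad |\nabla D|+|\nabla w|+|V|\le C.
\]
Moreover,
\begin{gather}
\int_S|A^\top\nabla D-V|^2\,\frac{dX}s\le C\eps,\label{error}\\
\int_S\Big(\Big|\frac{a_0D}{s}A-A_0\Big|^2+|a_0V-A_0^\top\e|^2\Big)\le C\eps.\label{freeze}
\end{gather}
\end{lem}

\begin{proof}
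Let $\cE=|A-\oA|+s|\nabla\oA|+|\nabla\tau-N|+s|\nabla N|$. By Lemmas \ref{lA} and \ref{lg}, $\cE\le C$ and $\int_S\cE^2/s\le C\eps$. We have $C^{-1}\le a\le C$ and $s|\nabla a|+s|\nabla v|\le C\cE$. Hence
\[
\nabla D=N/a+O(\cE),\qquad\nabla w_j=v_jN+O(\cE),
\]
and the pointwise bounds follow. The first relation gives $A^\top\nabla D=v+O(\cE)$. Since $N_{d+1}=1$ and $v\cdot N=1$, the second one gives
\[
V=\Big(v_1,\dots,v_d,\ 1-\sum_{j\le d}v_jN_j\Big)+O(\cE)=v+O(\cE).
\]
This proves \eqref{error}.

Next, integrate the bound $|\nabla\oA|\le C\eps^{1/2}/s$ from $(x,t)$ to $(x,1)$, and then from $(x,1)$ to $\e$. This gives $|\oA-A_0|\le C\eps^{1/2}(1+|\log s|)$, so $\int_S|\oA-A_0|^2\le C\eps$. By \eqref{tauN}, the integrand in \eqref{freeze} is at most $C(|\oA-A_0|+\cE+\eps)^2$, and \eqref{freeze} follows.
\end{proof}

\section{Green's formula for bounded solutions}\label{Sid}

Let $L_0=-\divg(A_0\nabla)$ and $\Omega_+=\Omega\cap\{t>0\}$. For a half-space and constant coefficients, the left-hand side of the following estimate vanishes, by Green's formula.

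\begin{prop}\label{pmain}
Let $f\in C_c^\infty(\R^{d+1})$ satisfy $|f|\le1$, and define $h$ by \eqref{defh}. Then for all $\phi\in C_c^\infty(B(0,1))$,
\[
\Big|\,a_0\int_\Gamma f\phi\,d\sigma-\int_{\Omega_+}h\,L_0(t\phi)\,dX\Big|\le C\eps^{\frac1{2d}}\|\phi\|_{C^2}.
\]
\end{prop}

\begin{proof}
Recall that $|h|\le1$ and $\nabla h\in L^2(S)$.

One remark justifies all the integrations by parts below. Let $\xi_\kappa=\min\{1,(s/\kappa-1)_+\}$. If $\phi\in C^\infty_c(Q)$, then $\psi^2\phi\,\xi_\kappa$ is Lipschitz and compactly supported in $S$. Also, if $p$ is locally Lipschitz on $S$, with $|p|\le Cs$ and $|\nabla p|\le C$, then $\nabla(p\xi_\kappa)\to\nabla p$ boundedly as $\kappa\to0$. So we may insert $\xi_\kappa$ and let $\kappa\to0$: a factor such as $D$, $w$ or $s$ produces no boundary term.

\smallskip
\noindent\textbf{Step 1. The identity.}
Let $u$ be $h$ or $h^2/2$, let $\phi\in C_c^\infty(Q)$, and put $\zeta=\psi^2\phi$. By \eqref{psi}, $u\zeta\in W^{1,1}(S)$. By \eqref{DV},
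\[
V\cdot\nabla(u\zeta)=\partial_t(u\zeta)+\sum_{j\le d}\big(\partial_tw_j\,\partial_j(u\zeta)-\partial_jw_j\,\partial_t(u\zeta)\big).
\]
The terms of the sum are Jacobians. Their integrals vanish when $w_j$ is replaced by $w_j\xi_\kappa$, and hence also in the limit. We integrate the first term along vertical lines. If $x\notin F$, then $\psi$ vanishes near the bottom of the line, and if $x\in F$, then $\psi=1$ on the whole line. Thus
\[
\int_SV\cdot\nabla(u\zeta)=-\int_F(u\phi)(x,g(x))\,dx .
\]
Writing $R=A^\top\nabla D-V$ and expanding the gradients, we deduce that
\begin{equation}\label{identity}
\int_F(u\phi)(x,g(x))\,dx+\int_SA\nabla u\cdot\nabla(D\zeta)
=\int_S\zeta R\cdot\nabla u+\int_S(DA\nabla u-uV)\cdot\nabla\zeta .
\end{equation}

\smallskip
\noindent\textbf{Step 2. The case $u=h^2/2$.}
Fix $\chi\in C_c^\infty(Q)$ with $\chi=1$ on $B(0,1)$, and take $\phi=\chi^2$, so that $\zeta=(\psi\chi)^2$. Set
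\[
J=\int_Ss\,(\psi\chi)^2|\nabla h|^2<\infty .
\]
Testing $Lh=0$ against $hD\zeta$ gives
\[
\int_SA\nabla u\cdot\nabla(D\zeta)=-\int_SD\zeta\,A\nabla h\cdot\nabla h\le-C^{-1}J .
\]
So \eqref{identity} and the Cauchy-Schwarz inequality yield
\[
J\le C+CJ^{1/2}\Big(\int_S\frac{|R|^2}s+s|\nabla(\psi\chi)|^2\Big)^{1/2}+C\int_S|\nabla(\psi\chi)| .
\]
By \eqref{error} and \eqref{psi}, $J\le C+CJ^{1/2}$. Therefore $J\le C$.

\smallskip
\noindent\textbf{Step 3. The case $u=h$.}
Now take $\phi$ as in the statement, with $\|\phi\|_{C^2}\le1$. The second integral in \eqref{identity} vanishes, because $Lh=0$. The first one equals $\int_\Gamma f\phi\,d\sigma+O(\eps)$. Indeed $h=f$ on the graph over $F$ by Lemma \ref{lgeo}; replacing $F$ by $\R^d$ costs $O(\eps)$ by \eqref{Fbig}; the area element of $G$ is $1+O(\eps^2)$; and replacing $G$ by $\Gamma$ costs $O(\eps)$ by \eqref{cassc}.

On the right-hand side, the term with $R$ and the terms where the derivative falls on $\psi$ add up to at most
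\[
CJ^{1/2}\Big(\int_S\frac{|R|^2}s+s|\nabla\psi|^2\Big)^{1/2}+C\int_S|\nabla\psi|\le C\eps^{1/2}.
\]
In the remaining term we freeze the coefficients. By \eqref{freeze} and $J\le C$, this costs $O(\eps^{1/2})$, and we get
\[
a_0\int_\Gamma f\phi\,d\sigma=\int_S\psi^2\big(sA_0\nabla h-hA_0^\top\e\big)\cdot\nabla\phi+O(\eps^{1/2}).
\]
Integrate by parts to remove the derivative from $h$. The term with $\nabla\psi$ is $O(\eps)$ by \eqref{psi}. Since $\nabla s=\e+O(\eps)$ and $s=t+O(\eps^{1/d})$, the last integral equals
\[
-\int_S\psi^2h\,\Big(t\divg(A_0\nabla\phi)+(A_0+A_0^\top)\e\cdot\nabla\phi\Big)+O(\eps^{1/d})
=\int_S\psi^2h\,L_0(t\phi)+O(\eps^{1/d}).
\]
Finally, by \eqref{Fbig} and Lemma \ref{lgeo}, the functions $\psi^2\mathbf 1_S$ and $\mathbf 1_{\Omega_+}$ agree in $B(0,1)$ outside a slab $\{|t|\le C\eps^{1/d}\}$. The proposition follows.
\end{proof}

\section{Proof of Theorem \ref{t1}}\label{Send}

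It remains to choose $\phi$. We want it to be constant near a small surface ball $\Delta$, and we want $L_0(t\phi)$ to be, up to a small error, a nonnegative function supported far from $\Delta$. Set
\[
K=\eps^{-\frac1{2d(d+1)(d+3)}},\qquad\lambda=K^{-d-1},\qquad r=\lambda/K .
\]
By translating and dilating before the construction of Section \ref{Sgeo}, we may assume that the surface ball under consideration is $\Delta=\Delta(0,r)$.

Let $\Sigma=(A_0+A_0^\top)/2$ and $p(X)=|\Sigma^{-1/2}X|$, so that $\mu_0^{-1/2}|X|\le p(X)\le\mu_0^{1/2}|X|$. In the variable $\Sigma^{-1/2}X$, the operator $-L_0$ is the Laplacian and $t$ is a linear function. Hence, for a smooth function $\Phi$ that is constant near $0$,
\begin{equation}\label{radial}
L_0\big(t\,\Phi(p)\big)=-t\Big(\Phi''(p)+\frac{d+2}p\,\Phi'(p)\Big)=-t\,p^{-d-2}\big(p^{d+2}\Phi'(p)\big)' .
\end{equation}
Fix a smooth nondecreasing function $\Theta$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Let $b=\frac13\mu_0^{-1/2}$, and take
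\[
\phi=\Phi(p),\qquad\Phi(p)=\lambda^{d+1}\int_p^\infty\big(\Theta(q/\lambda)-\Theta(q/b)\big)\,\frac{dq}{q^{d+2}} .
\]
Then $\phi\in C_c^\infty(B(0,1))$ and $\|\phi\|_{C^2}\le C\lambda^{-2}$. Since $K$ is large, $\phi$ is equal on $B(0,r)$ to the constant $\Phi(0)\ge C^{-1}$. By \eqref{radial},
\[
L_0(t\phi)=m+O(\lambda^{d+1}),\qquad\text{where } m=\lambda^{d}\,t\,p^{-d-2}\,\Theta'(p/\lambda).
\]
The function $m$ is nonnegative on $\Omega_+$, has compact support in $B(0,1)$, and vanishes on $B(0,\mu_0^{-1/2}Kr)$.

Set $c=a_0\Phi(0)\ge C^{-1}$, and consider the average of elliptic measures
\[
\overline\omega=\int_{\Omega_+}\omega^X\,m(X)\,dX .
\]
For $f\in C_c^\infty(B(0,r))$ with $|f|\le1$, Proposition \ref{pmain} says that
\[
\Big|c\int_\Gamma f\,d\sigma-\int_\Gamma f\,d\overline\omega\Big|
\le C\lambda^{d+1}+C\lambda^{-2}\eps^{\frac1{2d}}=2CK^{-1}r^d ,
\]
where the equality comes from our choice of $K$, $\lambda$ and $r$. The supremum over $f$ of the left-hand side is the total variation of $c\sigma-\overline\omega$ on $\Delta$. So, by \eqref{AR},
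\begin{equation}\label{TV}
|c\,\sigma(E)-\overline\omega(E)|\le CK^{-1}c\,\sigma(\Delta)\qquad\text{for every Borel set } E\subset\Delta .
\end{equation}

Fix $E$, and let $\vartheta=\omega^\infty(E)/\omega^\infty(\Delta)\in[0,1]$. For $X\in\Omega_+$ with $m(X)\neq0$, Lemma \ref{lpole} gives $|\omega^X(E)-\vartheta\,\omega^X(\Delta)|\le CK^{-\gamma}\omega^X(\Delta)$. Integrating against $m$, we find that
\[
|\overline\omega(E)-\vartheta\,\overline\omega(\Delta)|\le CK^{-\gamma}\,\overline\omega(\Delta).
\]
Now use \eqref{TV} for $E$ and for $\Delta$, and divide by $c\,\sigma(\Delta)$. We obtain
\[
\Big|\frac{\sigma(E)}{\sigma(\Delta)}-\vartheta\Big|\le CK^{-\gamma}.
\]
This proves Theorem \ref{t1}, with $\beta=\gamma/(2d(d+1)(d+3))$. \qed

\section{The logarithm of the Poisson kernel}\label{Sbmo}

As in \cite{DLM2}, the result can be restated in terms of $BMO$ with the help of the John-Str\"omberg theorem (\cite{St}; see \cite[Chapter III]{ST} for doubling measures). It provides $c_2>0$, depending only on the doubling constant of $\sigma$, with the following property. Let $u$ be measurable, and suppose that on each surface ball $\Delta$ it is within $\ell$ of a constant, outside a set of measure at most $c_2\sigma(\Delta)$. Then $\|u\|_{BMO(\sigma)}\le C\ell$.

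\begin{cor}
Under the assumptions of Theorem \ref{t1}, and with a smaller $\eps_0$ if needed, $\omega^\infty$ has a density $k$ with respect to $\sigma$, and $\|\log k\|_{BMO(\sigma)}\le C\eps^\beta$. If $X\in\Omega\setminus B(x,Kr)$ and $K\ge C$, then
\[
\Big\|\log\frac{d\omega^X}{d\sigma}\Big\|_{BMO(\Delta(x,r))}\le C\eps^\beta+CK^{-\gamma}.
\]
\end{cor}

\begin{proof}
Let $\delta=C\eps^\beta<1/2$ be the constant of Theorem \ref{t1}. If a set were null for one of the measures $\sigma$, $\omega^\infty$ and not for the other, small balls around one of its density points would contradict that theorem. So $k$ exists and is positive a.e. Let $k_\Delta=\omega^\infty(\Delta)/\sigma(\Delta)$. Taking $E=\Delta\cap\{k>k_\Delta\}$ gives $\fint_\Delta|k/k_\Delta-1|\,d\sigma\le2\delta$. By Chebyshev's inequality, $|\log k-\log k_\Delta|\le C\delta$ outside a subset of $\Delta$ of measure at most $c_2\sigma(\Delta)$, and the John-Str\"omberg theorem applies. For the finite pole, Lemma \ref{lpole} shows that $\log(d\omega^X/d\omega^\infty)$ is within $CK^{-\gamma}$ of a constant on $\Delta(x,r)$.
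\end{proof}

\end{document}
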